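\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Yang--Baxter maps for relativistic collisions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
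We construct quadrirational Yang--Baxter maps which describe elastic relativistic collisions with non-trivial scattering in any number $d\ge 2$ of space dimensions, together with Lax matrices and 3D consistent lattice systems. For $d\geq 3$ such maps cannot be Lorentz covariant. For $d=3$ we obtain a one-parameter family which is covariant under the largest proper connected subgroup of the Lorentz group. In every dimension we classify the solutions of this type for distinct masses: the Yang--Baxter equation reduces to Ptolemy's relation between the masses and the scattering angles. A second family extends Kouloukas' planar collision map, with its free parameters and its Poisson property, to all even $d$.
\end{abstract}

\section{Introduction}

Multidimensional consistency is a basic criterion of integrability for discrete systems. It takes the form of the set-theoretical Yang--Baxter equation for maps \cite{ABS2,Ves} and of 3D consistency for quadrilateral lattice equations \cite{ABS1}. Elastic collisions give it a mechanical meaning: three particles which collide in pairs should leave with the same momenta when the order of the three collisions is reversed.

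Kouloukas proved that head-on relativistic collisions have this property \cite{K17}. In $d\geq2$ space dimensions the conservation laws leave a sphere $S^{d-1}$ of possible outcomes, and one has to find a rule which selects one of them consistently. For $d=2$ such a rule is the main result of \cite{K23}. It is a quadrirational Yang--Baxter map with a Lax matrix and a parameter that controls the scattering angle. That paper leaves open whether refactorization problems lead to quadrirational collision maps and lattice systems in higher dimensions. The subsequent work \cite{KKN} extends one-dimensional collisions to associative algebras, and a related scattering problem for $d=2$, with deformed conservation laws, was studied in \cite{BHH}. For $d\ge3$, the only collision maps that we know of are degenerate. Adler's recutting \cite{Adler} sends the particles straight back in the centre-of-momentum frame. Maps assembled from lower-dimensional ones leave some function of the momentum of each particle unchanged.

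In this paper we answer the question of \cite{K23} in every dimension. We first observe that for $d\geq 3$ Lorentz covariance excludes any non-trivial scattering angle. Our main result is that for $d=3$ it suffices to pass to the four-dimensional subgroup $\mathrm{SIM}(2)$. We find a one-parameter family of $\mathrm{SIM}(2)$-covariant Yang--Baxter collision maps, which are linear in the momenta transverse to a null direction (Theorem \ref{thmLF}). We extend this family to all $d$, and show that for distinct masses it contains all solutions of its type (Theorem \ref{thmClass}). We also give, for every even $d$, a symplectic Yang--Baxter collision map with a free parameter for each particle, whose case $d=2$ is the map of \cite{K23} (Theorem \ref{thmEven}). The refactorization behind this second family is known from soliton theory \cite{CZ,GV,Tsu}. What we add is that it is a relativistic collision in suitable variables.

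Section \ref{secPre} contains the definitions and the obstruction to Lorentz covariance. The first family is constructed and classified in section \ref{secLF}, and the second is presented in section \ref{secEven}. Section \ref{secLat} deals with transfer maps and lattice equations, and section \ref{secConc} lists some remaining problems.

\section{Yang--Baxter maps and elastic collisions} \label{secPre}

We set the speed of light equal to $1$ and equip $\mathbb{R}^{1,d}$ with the form $\langle\bx,\by\rangle=x_0y_0-x_1y_1-\dots-x_dy_d$. The momentum-energy vector of a particle of rest mass $m>0$ lies on the mass shell
$$\M_m=\{\bx\in\mathbb{R}^{1,d}:\langle\bx,\bx\rangle=m^2,\ x_0>0\}.$$
A {\it collision map} is a map $R:(\bx,\by)\mapsto(\bu,\bv)$ of $\M_{m_1}\times\M_{m_2}$ to itself such that $\bu+\bv=\bx+\by$. Throughout we write
$$a=m_1^2,\qquad b=m_2^2,\qquad s=\langle\bx+\by,\bx+\by\rangle.$$
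A rational map $R$ is {\it quadrirational} if $\bu(\cdot,\by)$ and $\bv(\bx,\cdot)$ are birational for generic $\by$ and $\bx$ \cite{ABS2}.

Suppose that each particle carries a parameter $\alpha$, which includes its mass. A family $R_{\alpha,\beta}$ is a {\it parametric Yang--Baxter map} if
\begin{equation}\label{YB}
R_{23}\circ R_{13}\circ R_{12}=R_{12}\circ R_{13}\circ R_{23}
\end{equation}
for any three particles, where $R_{jk}$ acts as $R_{\alpha_j,\alpha_k}$ on the particles $j$ and $k$. A {\it Lax matrix} of the family is a polynomial matrix in $\zeta$ with
\begin{equation}\label{Lax}
L(\bu,\alpha,\zeta)L(\bv,\beta,\zeta)=L(\by,\beta,\zeta)L(\bx,\alpha,\zeta).
\end{equation}
We will use the following form of a standard argument \cite{SV,Ves}.

\begin{lemma}\label{lem}
Let $L$ be a Lax matrix, and let $\alpha_1,\alpha_2,\alpha_3$ be parameters. Suppose that for each $j$ there is a number $\zeta_j$ such that the row space of $L(\bx,\alpha_j,\zeta_j)$ determines $\bx$, while $L(\by,\alpha_k,\zeta_j)$ is invertible for all $\by$ and all $k\neq j$. Then \eqref{YB} holds. Moreover, the inverse of $R_{\alpha_j,\alpha_k}$ is $R_{\alpha_k,\alpha_j}$ with the two particles interchanged.
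\end{lemma}

\begin{proof}
Consider a product of Lax matrices with different parameters from the list, whose last factor has the parameter $\alpha_j$. At $\zeta=\zeta_j$ the product has the same row space as this factor. Hence the product determines its last factor and, after cancelling it, all the others. By \eqref{Lax}, both sides of \eqref{YB} map $(\bx,\by,\bz)$ to a solution $(\bx',\by',\bz')$ of
$$L(\bx',\alpha_1,\zeta)L(\by',\alpha_2,\zeta)L(\bz',\alpha_3,\zeta)=L(\bz,\alpha_3,\zeta)L(\by,\alpha_2,\zeta)L(\bx,\alpha_1,\zeta),$$
so they coincide. The last claim follows in the same way from products of two factors.
\end{proof}

\subsection{Head-on collisions, planar collisions and Lorentz covariance}

In any dimension, the {\it head-on map} is given by
\begin{equation}\label{headon}
\bu=\by+\frac{a-b}{s}(\bx+\by),\qquad \bv=\bx+\by-\bu .
\end{equation}
It is the Minkowski version of Adler's recutting \cite{Adler}. For $d=2$, Theorem 4.1 of \cite{K23} deforms it to the Yang--Baxter map
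\begin{equation}\label{planar}
\bu=\frac{(a-b+q^2)\,\bx+(s+a-b)\,\by+2q\,\bx\times\by}{s+q^2},\qquad \bv=\bx+\by-\bu,
\end{equation}
where $q=\alpha-\beta\in\mathbb{R}$ and $\bx\times\by=(x_1y_2-x_2y_1,\,x_0y_2-x_2y_0,\,x_1y_0-x_0y_1)$. This map commutes with the connected Lorentz group, a property which cannot be kept in higher dimensions.

\begin{proposition}\label{nogo}
Let $d\ge3$ and let $R$ be a collision map which commutes with $SO^+(1,d)$. Then at every point $(\bx,\by)$ either $\bu=\bx$ or $\bu$ is given by \eqref{headon}.
\end{proposition}

\begin{proof}
If $\bx$ and $\by$ are proportional, the conservation laws force $\bu=\bx$. Otherwise the stabiliser of $\bx$ and $\by$ acts as $SO(d-1)$ on the orthogonal complement of their span. It fixes $\bu$, and $d-1\geq2$, so $\bu$ lies in the span. There the equations $\langle\bu,\bu\rangle=a$ and $\langle\bu,\bx+\by\rangle=\langle\bx,\bx+\by\rangle$ have exactly the two stated solutions.
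\end{proof}

\section{Light-front collision maps} \label{secLF}

We describe $\bx\in\M_m$ by its light-front coordinates \cite{KS}
$$x=x_0+x_d>0,\qquad X=(x_1,\dots,x_{d-1}),$$
so that $x_0-x_d=(m^2+|X|^2)/x$. We use the same convention for $\by,\bz,\bu,\bv$. The conservation of momentum-energy becomes
\begin{equation}\label{cons}
u+v=x+y,\quad U+V=X+Y,\quad \frac{a+|U|^2}{u}+\frac{b+|V|^2}{v}=\frac{a+|X|^2}{x}+\frac{b+|Y|^2}{y}.
\end{equation}
The relative transverse momenta before and after the collision are
$$p=\frac{yX-xY}{x+y},\qquad p'=\frac{vU-uV}{u+v}.$$
They satisfy the identity
\begin{equation}\label{split}
\frac{|X|^2}{x}+\frac{|Y|^2}{y}=\frac{|X+Y|^2}{x+y}+\frac{x+y}{xy}\,|p|^2
\end{equation}
and its analogue for $p'$.

For $d=3$ we regard $X=x_1+ix_2$ as a complex number. The boosts $(x,X)\mapsto(\mu x,X)$, the null rotations $(x,X)\mapsto(x,X+\lambda x)$ and the rotations $(x,X)\mapsto(x,e^{i\theta}X)$, with $\mu>0$, $\lambda\in\mathbb{C}$ and $\theta\in\mathbb{R}$, generate the group $\mathrm{SIM}(2)$ known from very special relativity \cite{CG}. Up to conjugacy it is the only proper connected subgroup of $SO^+(1,3)$ of dimension at least four \cite{PWZ}. By Proposition \ref{nogo}, it is therefore the largest connected group of Lorentz symmetries that a collision map with non-trivial scattering can have.

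\subsection{A collision Yang--Baxter map in three space dimensions}

For $\kappa\in\mathbb{R}$ we define the set of parameters
$$\mathcal{I}_\kappa=\{\alpha\in\mathbb{C}\setminus\{0\}:\ \mathrm{Im}\,\alpha=\kappa|\alpha|^2\}.$$
This is a circle through the origin, or the real axis if $\kappa=0$, with the origin removed. Equivalently, $\alpha\in\mathcal{I}_\kappa$ means that $1/\bar\alpha-1/\alpha=2i\kappa$. A particle with parameter $\alpha$ has mass $|\alpha|$.

\begin{theorem}\label{thmLF}
Let $d=3$, $\kappa\in\mathbb{R}$ and $\alpha,\beta\in\mathcal{I}_\kappa$. Put $a=|\alpha|^2$, $b=|\beta|^2$ and $D=ay+bx$. The map $R_{\alpha,\beta}$ defined by
\begin{equation}\label{LF}
\begin{aligned}
u&=\frac{ay(x+y)}{D}, &\qquad U&=\frac{ay(X+Y)+\alpha\bar\beta\,(xY-yX)}{D},\\
v&=\frac{bx(x+y)}{D}, & V&=\frac{bx(X+Y)-\alpha\bar\beta\,(xY-yX)}{D}
\end{aligned}
\end{equation}
is a $\mathrm{SIM}(2)$-covariant collision map, and it is quadrirational if $a\ne b$. It is a parametric Yang--Baxter map with Lax matrix
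\begin{equation}\label{LaxLF}
L(\bx,\alpha,\zeta)=\begin{pmatrix}
1&\zeta x&\zeta X\\[1mm]
(\zeta+2i\kappa)|\alpha|^2/x&1&\zeta\alpha X/x\\[1mm]
0&0&1-\zeta\alpha
\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
Put $t=(x+y)/D$, so that $u=tay$ and $v=tbx$. Then
\begin{equation}\label{base}
u+v=x+y,\qquad \frac au+\frac bv=\frac ax+\frac by,\qquad \frac{bu}{v}=\frac{ay}{x},
\end{equation}
and
\begin{equation}\label{rel}
U+V=X+Y,\qquad U=\frac{u(X+Y)}{x+y}+p',\qquad p'=-t\alpha\bar\beta\,p .
\end{equation}
Since $uv=t^2ab\,xy$, we have $|p'|^2/(uv)=|p|^2/(xy)$. Now \eqref{split} and \eqref{base} give \eqref{cons}. Covariance follows from \eqref{rel}, because $p$ and $t$ are invariant under boosts and null rotations.

For fixed $\by$ and $a\neq b$, $u$ is a non-constant M\"obius function of $x$, and $U$ is affine in $X$ with the non-zero coefficient $\alpha(\bar\alpha-\bar\beta)y/D$. In the same way, for fixed $\bx$, $v$ is a non-constant M\"obius function of $y$, and the coefficient of $Y$ in $V$ is $\bar\beta(\beta-\alpha)x/D$. So the map is quadrirational.

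Next we verify \eqref{Lax}. The third row is clear, and the upper left $2\times2$ block is satisfied by \eqref{base}. A null rotation replaces $L$ by $G^{-1}LG$, where $G=I+\lambda E_{23}$ and $E_{23}$ is a matrix unit. By covariance we may therefore assume that $Y=-X$. Then $V=-U=t\alpha\bar\beta X$, and so
$$\frac{\beta V}{v}=\frac{\alpha X}{x},\qquad \frac Vu=\frac{\bar\beta X}{\bar\alpha y}.$$
The $(1,3)$ entry of \eqref{Lax} reads $\zeta^2\beta V(u+v)/v=\zeta^2\alpha X(x+y)/x$, which holds. The $(2,3)$ entry, divided by $\zeta$, reads
$$\big[(\zeta+2i\kappa)a-\alpha(1-\zeta\beta)\big]\frac Vu+\frac{\beta V}{v}=\big[(\zeta+2i\kappa)b-\beta(1-\zeta\alpha)\big]\frac Xy+\frac{\alpha X}{x}.$$
As $\alpha-2i\kappa a=\bar\alpha$ and $\beta-2i\kappa b=\bar\beta$, this reduces to
$$\big[\zeta\alpha(\bar\alpha+\beta)-\bar\alpha\big]\,\bar\beta/\bar\alpha=\zeta\beta(\bar\beta+\alpha)-\bar\beta .$$
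The constant terms agree. The coefficients of $\zeta$, multiplied by $\bar\alpha/(ab)$, are $1/\beta+1/\bar\alpha$ and $1/\alpha+1/\bar\beta$. They agree because $\alpha$ and $\beta$ lie in the same set $\mathcal{I}_\kappa$.

Finally, we have
$$\det L(\bx,\alpha,\zeta)=(1-\zeta\alpha)^2(1+\zeta\bar\alpha),\qquad L(\bx,\alpha,1/\alpha)=(1/\alpha,\,1/x,\,0)^T\,(\alpha,\,x,\,X).$$
Thus Lemma \ref{lem} applies with $\zeta_j=1/\alpha_j$ whenever the three masses are distinct. Such triples are dense in $\mathcal{I}_\kappa^3$, so \eqref{YB} holds for all parameters by continuity.
\end{proof}

From the first row of \eqref{Lax} we read off the additional invariant conditions
\begin{equation}\label{extra}
b\,xu=a\,yv,\qquad \beta x\,(uV-vU)=\alpha v\,(yX-xY).
\end{equation}
Together with $u+v=x+y$ and $U+V=X+Y$ they have \eqref{LF} as their unique solution. So they supply the information which the conservation laws lack.

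The parameters have a direct meaning. Write $\alpha=m_1e^{i\varphi_1}$ and $\beta=m_2e^{i\varphi_2}$. Then
$$\sin\varphi_j=\kappa m_j ,$$
and by \eqref{rel} the collision turns the relative transverse momentum through the angle $\pi+\varphi_1-\varphi_2$. Any finite set of masses is allowed, provided that $|\kappa|m_j\le1$. For two given masses every value $\psi$ of $\varphi_1-\varphi_2$ occurs for some $\kappa$, since the equation $\mathrm{Im}\big(e^{i\varphi_2}(m_2e^{i\psi}-m_1)\big)=0$ always has a solution $\varphi_2$.

These collisions are not planar collisions in disguise. If $\alpha\bar\beta\notin\mathbb{R}$ and $Y=-X\neq0$, then $U$ is not a real multiple of $X$. Hence $\bu$ is not in the span of $\bx$, $\by$ and the preferred null direction. Furthermore, no component of the momentum is a spectator. For fixed $\bx$, the value $u$ increases from $0$ to $\infty$ with $y$, and the coefficient of $Y$ in $U$ vanishes for at most one $y$. So the outgoing vectors $\bu$ are dense in $\M_{m_1}$, and any continuous function with $F(\bu)=F(\bx)$ for all collisions is constant.

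\begin{remark}
The map $(x,y)\mapsto(u,v)$ is the one-dimensional collision map of \cite{K17}, a form of the map $H_{III}^A$ of \cite{PSTV}. Other extensions of Yang--Baxter maps by variables that transform linearly appear in \cite{IKKP} and, for $H_{III}^A$, in \cite[Remark 2.4]{KKN}. For $\kappa=0$ the matrix \eqref{LaxLF} equals $I+\zeta\alpha(2P-I)$ with $P$ a projector of rank one. In this case \eqref{LF} is a reduction of the projector map of Goncharenko and Veselov \cite{GV}.
\end{remark}

\subsection{Arbitrary dimension and classification}

Let $d\ge2$. We split the transverse space into an orthogonal sum $\mathbb{R}^{d-1}=E^1\oplus\dots\oplus E^r$ of planes and lines, which we identify with $\mathbb{C}$ and $\mathbb{R}$. We fix real numbers $\kappa^1,\dots,\kappa^r$, with $\kappa^l=0$ if $E^l$ is a line. The parameter of a particle of mass $m$ is now a list $\alpha=(\alpha^1,\dots,\alpha^r)$ with $\alpha^l\in\mathcal{I}_{\kappa^l}$ and $|\alpha^l|=m$.

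\begin{corollary}\label{corLF}
Apply the formulas \eqref{LF} to the $l$-th components of $X$ and $Y$ with the parameters $\alpha^l,\beta^l$, for $l=1,\dots,r$. The resulting map $R_{\alpha,\beta}$ is a collision map in $\mathbb{R}^{1,d}$, which is quadrirational for distinct masses. It is a parametric Yang--Baxter map, whose Lax matrix is the direct sum of the $r$ matrices \eqref{LaxLF}.
\end{corollary}

\begin{proof}
For each $l$, the variables $(x,X^l,y,Y^l)$ transform by the map of Theorem \ref{thmLF}, and real data stay real if $\kappa^l=0$. Each of the sums $|X^l|^2/x+|Y^l|^2/y$ is conserved, and so is $a/x+b/y$. This gives \eqref{cons}, and the other claims hold componentwise.
\end{proof}

We say that a collision map is of {\it light-front type} if it commutes with the boosts $(x,X)\mapsto(\mu x,X)$ and has the following two properties.
\begin{itemize}
\item[(i)] $u$ and $v$ are rational functions of $x$ and $y$ alone, and $u\not\equiv x$.
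\item[(ii)] $U$ and $V$ are linear in $(X,Y)$, with matrix coefficients that are rational in $x$ and $y$.
\end{itemize}
No rotational symmetry and no Lax matrix are assumed.

\begin{theorem}\label{thmClass}
Let $d\geq2$ and let $m_1,m_2,m_3$ be distinct. For $j<k$, let $R_{jk}$ be a collision map of light-front type on $\M_{m_j}\times\M_{m_k}$. These three maps satisfy \eqref{YB} if and only if $R_{jk}=R_{\alpha_j,\alpha_k}$ for some splitting, some numbers $\kappa^l$ and some parameters $\alpha_1,\alpha_2,\alpha_3$ as in Corollary \ref{corLF}.
\end{theorem}

\begin{proof}
The condition is sufficient by Corollary \ref{corLF}. We prove its necessity in three steps, writing $c=m_3^2$.

{\it Step 1: normal form.} Consider one map of light-front type, with masses $m_1,m_2$. For $X=Y=0$ the equations \eqref{cons} give a quadratic equation for $u$, with roots $x$ and $ay(x+y)/D$. By (i), $u$ and $v$ are as in \eqref{LF}. Then \eqref{cons} and \eqref{split} give $|p'|=m_1m_2t\,|p|$, with $t=(x+y)/D$. As $p'$ is linear in $(X,Y)$ and vanishes with $p$, we obtain $p'=-m_1m_2t\,\omega p$ with $\omega\in O(d-1)$. The matrix $\omega$ is a rational function of $\rho=x/y$. It is bounded, so it extends continuously to $[0,\infty]$. Thus the map is \eqref{LF} with $m_1m_2\omega$ in place of $\alpha\bar\beta$. In other words, $U=AX+BY$ and $V=CX+EY$, where
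$$A=\frac{m_1y}{D}\,G,\qquad E=\frac{m_2x}{D}\,H,\qquad C=\frac{bx+m_1m_2y\,\omega}{D},$$
with $G=m_1-m_2\omega$ and $H=m_2-m_1\omega$. The matrices $G$ and $H$ are invertible on $[0,\infty]$, because $m_1\ne m_2$. We attach the indices $jk$ to the corresponding objects for $R_{jk}$.

{\it Step 2: the matrices $\omega_{jk}$ are constant.} Apply both sides of \eqref{YB} to $(\bx,\by,\bz)$. On the left, let $(u,v)$ be produced by $R_{12}$ from $(x,y)$, and let $\hat z$ be the second output of $R_{13}$ on $(u,z)$. On the right, let $(\tilde y,\tilde z)$ be produced by $R_{23}$ from $(y,z)$, and let $\tilde x$ be the first output of $R_{13}$ on $(x,\tilde z)$.

The coefficient of $X$ in the final transverse momentum of the first particle is $A_{13}A_{12}$ on the left and $A_{12}A_{13}$ on the right. The scalar factors in front of the $G_{jk}$ have the same product on both sides, since $\omega_{jk}\equiv I$ is a solution by Corollary \ref{corLF}. Hence
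\begin{equation}\label{GG}
G_{13}(u/z)\,G_{12}(x/y)=G_{12}(\tilde x/\tilde y)\,G_{13}(x/\tilde z).
\end{equation}
Here $\tilde y=bz(y+z)/(bz+cy)$ and $\tilde z=cy(y+z)/(bz+cy)$. As $z\to\infty$ we have $\tilde y\to\infty$ and $\tilde z\to cy/b$. As $z\to0$ we have $\tilde y\to0$ and $\tilde z\to y$. In both cases $\tilde x$ has a finite positive limit. So \eqref{GG} yields
$$G_{13}(0)G_{12}(\rho)=G_{12}(0)G_{13}(b\rho/c),\qquad G_{13}(\infty)G_{12}(\rho)=G_{12}(\infty)G_{13}(\rho).$$
It follows that $G_{13}(b\rho/c)=NG_{13}(\rho)$ for a constant matrix $N$, and $\rho\to0$ shows that $N=I$. Since $b\ne c$ and $G_{13}$ is continuous at $0$, iteration shows that $G_{13}$ is constant. Then $G_{12}$ is constant too, and by \eqref{GG} the matrices $\omega_{12}$ and $\omega_{13}$ commute.

Similarly, the coefficient of $Z$ for the third particle gives
$$H_{23}(v/\hat z)\,H_{13}=H_{13}\,H_{23}(y/z).$$
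As $x\to0$ we have $v\to0$, while $\hat z$ has a positive limit. So $H_{23}(y/z)=H_{13}^{-1}H_{23}(0)H_{13}$, and $\omega_{23}$ is constant.

{\it Step 3: Ptolemy's relation.} The coefficient of $X$ for the third particle gives
$$C_{23}(v,\hat z)\,C_{12}(x,y)+E_{23}(v,\hat z)\,C_{13}(u,z)\,A_{12}(x,y)=C_{13}(x,\tilde z).$$
Let $z\to\infty$. Then $C_{13}(u,z)\to m_3\omega_{13}/m_1$, and both $v/\hat z$ and $x/\tilde z$ tend to $bx/(cy)$. After multiplication by $(x+y)(ay+bx)$ we obtain
\begin{multline*}
\Big(x+\frac{m_3}{m_2}\,y\,\omega_{23}\Big)(bx+m_1m_2\,y\,\omega_{12})+xy\,(m_3-m_2\omega_{23})\,\omega_{13}\,(m_1-m_2\omega_{12})\\
=(x+y)(bx+m_1m_3\,y\,\omega_{13}).
\end{multline*}
The coefficient of $y^2$ gives $\omega_{23}\omega_{12}=\omega_{13}$, so all three matrices commute. The coefficient of $xy$, divided by $m_2\omega_{13}$, then gives
\begin{equation}\label{matPt}
m_1(\omega_{23}-\omega_{23}^{-1})-m_2(\omega_{13}-\omega_{13}^{-1})+m_3(\omega_{12}-\omega_{12}^{-1})=0 .
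\end{equation}
Commuting orthogonal matrices admit a common orthogonal splitting into planes, on which they act as rotations, and lines, on which they act as $\pm1$. On each summand we can write $\omega_{jk}=e^{i(\varphi_j-\varphi_k)}$. On a line we take $\varphi_j\in\{0,\pi\}$ and $\kappa=0$. On a plane, \eqref{matPt} is Ptolemy's relation
\begin{equation}\label{Pt}
m_1\sin(\varphi_2-\varphi_3)+m_2\sin(\varphi_3-\varphi_1)+m_3\sin(\varphi_1-\varphi_2)=0 .
\end{equation}
It says that the vectors $(m_j)$, $(\cos\varphi_j)$ and $(\sin\varphi_j)$ of $\mathbb{R}^3$ are linearly dependent. The first of them is not zero. So, after adding a common constant to the $\varphi_j$, we have $\sin\varphi_j=\kappa m_j$ for some real $\kappa$. Then $\alpha_j=m_je^{i\varphi_j}\in\mathcal{I}_\kappa$ and $m_jm_k\omega_{jk}=\alpha_j\bar\alpha_k$, as required.
\end{proof}

Geometrically, \eqref{Pt} states that the four points $0$, $m_1e^{i\varphi_1}$, $m_2e^{i\varphi_2}$, $m_3e^{i\varphi_3}$ lie on one circle or line.

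\section{Extension of the planar map to even dimensions} \label{secEven}

In the maps of section \ref{secLF} the constants $\kappa^l$ are common to all particles. For even $d$ we can also give each particle a free real parameter, as in \eqref{planar}.

Let $d=2k$. We identify $\bx\in\mathbb{R}^{1,2k}$ with the vector $(x_0,x_1+ix_2,\dots,x_{2k-1}+ix_{2k})$ of $\mathbb{C}^{k+1}$. We equip this space with the Hermitian form $\xi^*\eta=\bar\xi_0\eta_0-\sum_{j\ge1}\bar\xi_j\eta_j$, and we denote adjoints with respect to it by a star. Let $\be=(1,0,\dots,0)$. To $\bx\in\M_m$ we assign
\begin{equation}\label{Xdef}
\xi=\bx+m\be,\qquad \sX=\frac{\xi\xi^*}{\xi_0}-mI .
\end{equation}
Since $\xi^*\xi=2m\xi_0$, we have $\sX^*=\sX$, $\sX^2=m^2I$ and $\sX\be=\bx$.

Conversely, every complex line on which the form is positive has a unique generator $\xi$ with $\xi_0>0$ and $\xi^*\xi=2m\xi_0$, and then $\xi-m\be\in\M_m$. Hence $\bx\mapsto[\xi]$ is a bijection of $\M_m$ onto the set of positive lines, and it is birational in real coordinates. Consequently $\bx\mapsto\sX$ identifies $\M_m$ with a conjugation orbit $\mathcal{O}_m$ of $U(1,k)$. The key point is that the inverse $\sX\mapsto\sX\be$ is linear.

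\begin{theorem}\label{thmEven}
Let $d=2k$, $m_1,m_2>0$ and $\alpha,\beta\in\mathbb{R}$. Put
$$\xi=\bx+m_1\be,\quad \eta=\by+m_2\be,\quad \gamma=\eta^*\xi,\quad q=\alpha-\beta,\quad \tau=m_1-m_2+iq .$$
The map $\hat R$ defined by
\begin{equation}\label{even}
\bu=\frac{(\bar\tau\xi_0+\bar\gamma)\,(\tau\eta_0\,\xi+\gamma\,\eta)}{|\tau|^2\xi_0\eta_0+|\gamma|^2}-m_1\be,\qquad \bv=\bx+\by-\bu
\end{equation}
is a collision map, and it is quadrirational if $\tau\neq0$. It is a Yang--Baxter map with parameters $(m_1,\alpha)$, $(m_2,\beta)$ and Lax matrix $(\zeta-i\alpha)I+\sX$. For $d=2$ it coincides with \eqref{planar}.
\end{theorem}

\begin{proof}
Let $\sX,\sY$ correspond to $\bx,\by$, and put $\sS=\sX+\sY$ and $\sW=\sS+iqI$. We have
$$\sS\xi=(m_1-m_2)\xi+\frac{\gamma}{\eta_0}\eta,\qquad \sS\eta=(m_2-m_1)\eta+\frac{\bar\gamma}{\xi_0}\xi .$$
So on the span of $\xi$ and $\eta$ the matrix $\sS^2$ is the scalar $\sigma=(m_1-m_2)^2+|\gamma|^2/(\xi_0\eta_0)$. Two positive vectors are never orthogonal, so $\gamma\ne0$ and $\sigma>0$. The span is non-degenerate, and $\sS=-(m_1+m_2)$ on its orthogonal complement. Therefore $\sS$ is diagonalisable with real non-zero eigenvalues, and
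$$g=\sW\,(\sS^2+q^2)^{-1/2}$$
belongs to $U(1,k)$. The matrix $\sS^2=a+b+\sX\sY+\sY\sX$ commutes with $\sX$ and $\sY$. Hence
\begin{equation}\label{conj}
\sU:=\sW\sX\sW^{-1}=g\sX g^{-1}\in\mathcal{O}_{m_1},\qquad \sV:=\sW\sY\sW^{-1}=g\sY g^{-1}\in\mathcal{O}_{m_2},
\end{equation}
and $\sU+\sV=\sS$. Applying these matrices to $\be$, we obtain a collision map. Moreover $\sU+m_1I=(g\xi)(g\xi)^*/\xi_0$, where
$$g\xi=\frac{\tau\xi+\gamma\eta/\eta_0}{\sqrt{\sigma+q^2}},\qquad \sigma+q^2=|\tau|^2+\frac{|\gamma|^2}{\xi_0\eta_0}.$$
This shows that $\sU\be$ is given by \eqref{even}.

Using $\sV=\sS-\sU$ and $\sU^2=\sX^2=aI$, we find that the difference of the two sides of \eqref{Lax} is
$$\sU\sV-\sY\sX+iq(\sU-\sX)=\sU\sW-\sW\sX=0 .$$
At $\zeta=m_1+i\alpha$ the Lax matrix of the first particle is $\xi\xi^*/\xi_0$, whose row space determines $\bx$. That of the second particle is $m_1+iq+\sY$. Its eigenvalues are $m_1\pm m_2+iq$, so it is invertible if $\tau\ne0$. Lemma \ref{lem} gives \eqref{YB} for distinct parameters, and continuity gives it in general.

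On positive lines the map acts by $[\xi]\mapsto[(m_1+iq+\sY)\xi]$ and $[\eta]\mapsto[(m_2+iq+\sX)\eta]$. For $\tau\neq0$ these are invertible projective maps, which proves quadrirationality.

If $k=1$, then $\sX=\left(\begin{smallmatrix}x_0&-x_1+ix_2\\ x_1+ix_2&-x_0\end{smallmatrix}\right)$. Thus $\sS^2=sI$, $\sS\sX\sS=s\sY+(a-b)\sS$ and $i(\sX\sY-\sY\sX)\be=2\,\bx\times\by$. Substituting into $\sU=(\sS+iq)\sX(\sS-iq)/(s+q^2)$, we obtain \eqref{planar}.
\end{proof}

As a map of lines, \eqref{conj} is the version for an indefinite form of the polarization map of Manakov solitons \cite{CZ,Tsu}, and it belongs to the class of projector maps of \cite{GV}. The change of variables \eqref{Xdef} is what turns it into a collision.

\begin{remark}
For $q=0$ the map \eqref{even} preserves the real vectors of $\mathbb{C}^{k+1}$. This reduction is an $O(k)$-covariant Yang--Baxter collision map in $\mathbb{R}^{1,k}$ for every $k$, and in particular for $k=3$. If we expand $\bu$ in $\bx$, $\by$ and $\be$, the coefficient of $\be$ is
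$$\frac{\tau\gamma\,(m_1m_2-\langle\bx,\by\rangle)}{\tau^2\xi_0\eta_0+\gamma^2}.$$
So for $k\ge2$ and $m_1\neq m_2$ this map is not the head-on map.
\end{remark}

\section{Transfer dynamics and lattice equations} \label{secLat}

\subsection{Invariant structures and transfer maps}

By means of the trace form, $\mathcal{O}_m$ is a coadjoint orbit of $U(1,k)$. So for even $d$ the mass shell carries the Lie--Poisson symplectic structure. For the Poisson geometry of the corresponding maps with a definite form we refer to \cite{LC}.

\begin{proposition}
The maps of Corollary \ref{corLF} preserve the product of the measures $x^{-(d+1)/2}\,dx\,dX$ of the two particles. The maps of Theorem \ref{thmEven} are symplectic.
\end{proposition}

\begin{proof}
In the first case, $x+y$ is fixed and $x/y$ is replaced by $ay/(bx)$, so $dx\,dy/(xy)$ is preserved. For fixed $x$ and $y$, the linear map $(X/\sqrt x,Y/\sqrt y)\mapsto(U/\sqrt u,V/\sqrt v)$ is orthogonal. This gives the stated measure.

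In the second case, $\sS$ is the moment map of the diagonal action of $U(1,k)$. Let $\Phi$ be a real-analytic function on $\mathbb{R}\setminus\{0\}$ with $\Phi'(\lambda)=\arg(\lambda+iq)$. The Hamiltonian flow of $\mathrm{tr}\,\Phi(\sS)$ fixes $\sS$. Up to the normalisation of time $\theta$, it conjugates $\sX$ and $\sY$ by $\exp(i\theta\Phi'(\sS))$. At $\theta=1$ this matrix is $g$, so \eqref{conj} is the time-one map of the flow.
\end{proof}

The transfer map of \cite{K23} lets $n$ pairs $(\bx_j,\by_j)$ collide and then shifts the second particles cyclically. For both families it preserves the total momentum-energy and the product of the above structures. By \eqref{Lax} it also preserves the spectrum of the monodromy matrix, the ordered product of the $2n$ Lax matrices. The Lax matrix of Theorem \ref{thmEven} satisfies the Sklyanin bracket, since $\sX$ has the Lie--Poisson bracket. So for the second family the spectral invariants are in involution \cite{BV}, as they are for $d=2$.

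\subsection{The lattice systems}

We pass to vertex variables in the usual way \cite{KP,K23}. On an elementary quadrilateral with vertices $\bw,\bw_1,\bw_2,\bw_{12}\in\mathbb{R}^{1,d}$ we put
\begin{equation}\label{pot}
\bx=\bw_1-\bw,\quad \by=\bw_{12}-\bw_1,\quad \bu=\bw_{12}-\bw_2,\quad \bv=\bw_2-\bw .
\end{equation}
The edges in the $j$-th lattice direction are required to lie on the quadric $\langle\bx,\bx\rangle=m_j^2$. The relation $\bu+\bv=\bx+\by$ is now an identity. A collision map becomes a lattice system, and \eqref{Lax} is its Lax representation.

\begin{proposition}
Consider the maps of Corollary \ref{corLF} with distinct masses, or those of Theorem \ref{thmEven} with distinct parameters. For generic data, the corresponding lattice system has a unique, rational solution for any one vertex, and it is 3D consistent.
\end{proposition}

\begin{proof}
Any two adjacent edges determine the other two rationally. For $(\bx,\by)$ and $(\bu,\bv)$ we use the map and its inverse (Lemma \ref{lem}), and for $(\bx,\bv)$ and $(\bu,\by)$ we use quadrirationality.

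Now place $\bx,\by,\bz$ on the path $\bw,\bw_1,\bw_{12},\bw_{123}$ of a cube. Each side of \eqref{YB} fills three faces, and the equality of the two sides gives a solution on all six. The edges of this solution at $\bw$ are $\bx$, $\bv(\bx,\by)$ and $\bv(\bx,\bv(\by,\bz))$, with the appropriate parameters. They depend birationally on $(\bx,\by,\bz)$. So generic values $\bw,\bw_1,\bw_2,\bw_3$ extend to a solution on the cube, and the three ways of computing $\bw_{123}$ agree.
\end{proof}

For the map of Theorem \ref{thmLF}, let $f=w_0+w_3$ and $F=w_1+iw_2$ be the light-front components of $\bw$. From \eqref{extra} and \eqref{pot} we obtain the unconstrained system
\begin{gather*}
|\beta|^2(f_1-f)(f_{12}-f_2)=|\alpha|^2(f_2-f)(f_{12}-f_1),\\
\frac{\beta\,\big[(f_{12}-f_2)(F_2-F)-(f_2-f)(F_{12}-F_2)\big]}{f_2-f}
=\frac{\alpha\,\big[(f_{12}-f_1)(F_1-F)-(f_1-f)(F_{12}-F_1)\big]}{f_1-f}.
\end{gather*}
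The first equation is the cross-ratio equation, which is affine linear, and the second is linear in $F$. The remaining component of $\bw$ is recovered by summation.

\section{Conclusion} \label{secConc}

We have shown that elastic relativistic collisions with non-trivial scattering can satisfy the Yang--Baxter equation in every space dimension $d\geq2$, through quadrirational maps that come from refactorization problems. In the physical case $d=3$ full Lorentz covariance is impossible, but the symmetry $\mathrm{SIM}(2)$ is attained by a one-parameter family. In even dimensions the planar map of \cite{K23} extends together with its free parameters and its Poisson property.

We have not proved the Liouville integrability of the transfer maps. Also, Theorem \ref{thmClass} concerns only maps of light-front type. It shows that within this class a particle cannot carry a continuous parameter independent of its mass. We do not know whether such a parameter is possible for $d=3$ in a map without spectator components, nor whether there are $\mathrm{SIM}(2)$-covariant solutions that exchange longitudinal momentum, other than \eqref{headon} and \eqref{LF}.

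\end{document}
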